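\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\def\R{\mathbb R}
\def\ep{\epsilon}
\def\la{\lambda}
\def\La{\Lambda}
\def\na{\nabla}
\def\Om{\Omega}
\def\De{\Delta}
\def\pa{\partial}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[On the nonlocal Ohmic heating problem]{Uniqueness and nondegeneracy of steady states of the nonlocal Ohmic heating problem, with applications to thermal runaway}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirichlet problem
\[
-\De u=\frac{\la f(u)}{\left(\int_\Om f(u)\right)^{p}}\quad\text{in }\Om,\qquad u=0\quad\text{on }\pa\Om,
\]
where $f$ is positive and nonincreasing and $0<p\le 2$. For $p=2$ this is Lacey's model of Ohmic heating. We prove that in every bounded convex domain of $\R^N$ there is at most one solution, and that it is nondegenerate. For $p=2$ it exists exactly when $\la<2|\pa\Om|^2\int_0^\infty f$. For $f(u)=e^{-u}$ the same holds in smooth mean convex domains and in all smooth simply connected planar domains. We then determine the behavior of every solution of the parabolic problem: convergence below the threshold, divergence in infinite time at the threshold, and blow-up with an explicit bound on the lifespan above it. In perforated domains, by contrast, there can be arbitrarily many steady states.
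\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}

Let $\Om\subset\R^N$, $N\ge2$, be a bounded domain, and let $\la>0$ and $0<p\le2$. This paper deals with the nonlocal elliptic problem
\begin{equation}\label{eq:S}
-\De u=\frac{\la f(u)}{\left(\int_\Om f(u)\right)^{p}}\quad\text{in }\Om,\qquad u=0\quad\text{on }\pa\Om,
\end{equation}
and with its parabolic counterpart
\begin{equation}\label{eq:P}
u_t-\De u=\frac{\la f(u)}{\left(\int_\Om f(u)\right)^{p}}\quad\text{in }\Om\times(0,T),\qquad u|_{\pa\Om}=0,\qquad u(\cdot,0)=u_0\ge0 .
\end{equation}
We always assume that
\[
f\in C^1([0,\infty)),\qquad f>0,\qquad f'\le0,
\]
and we write $I=\int_0^\infty f\in(0,\infty]$.

Problem \eqref{eq:P} with $p=2$ was studied by Lacey \cite{L1,L2} as a model for the temperature of a conductor carrying an electric current. The function $f$ describes how the electrical properties of the material depend on the temperature, and blow-up represents thermal runaway. The standard example is $f(u)=e^{-u}$. Other values of $p$ were considered by Bebernes and Lacey \cite{BL} and Carrillo \cite{C}. We refer to the book \cite{KS} for the modelling and for further references.

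On an interval the picture is complete \cite{L1,L2}, see also \cite{FG}. For $p=2$ there is a critical value of $\la$. Below it there is a single steady state, which attracts all solutions, and above it all solutions blow up. Radial solutions were treated by Tzanetis \cite{T}, and the critical value by Kavallaris, Lacey and Tzanetis \cite{KLT}.

In domains without symmetry, the number $2I|\pa\Om|^2$ appears through a boundary layer analysis. Existence and blow-up results involving this number were obtained by Bebernes and Lacey \cite{BL}, Antontsev and Chipot \cite{AC}, Kavallaris and Nadzieja \cite{KN}, and Liu, Liang and Li \cite{LLL}. The steady state is known to be unique for $p\le1$, see \cite{C,LLL}. For $1<p\le2$, and in particular for the physical exponent $p=2$, the proofs of uniqueness for all $\la$ that we know of rely on ordinary differential equations. To our knowledge the question has remained open in general convex domains, even for $f(u)=e^{-u}$. Our purpose is to answer it.

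\subsection{Uniqueness and nondegeneracy results}

We work under any one of the following hypotheses.
\begin{itemize}
\item[(H1)] $\Om$ is convex.
\item[(H2)] $f(u)=e^{-u}$, and $\pa\Om$ is smooth with nonnegative mean curvature.
\item[(H3)] $f(u)=e^{-u}$, $N=2$, and $\Om$ is smooth and simply connected.
\end{itemize}
In (H1) no regularity of the boundary is required. Put
\[
\la^*=\begin{cases}2I|\pa\Om|^2&\text{if }p=2,\\ \infty&\text{if }p<2.\end{cases}
\]
By a solution of \eqref{eq:S} we mean a nonnegative weak solution in $H^1_0(\Om)\cap C(\overline\Om)$.

\begin{theorem}\label{thm:1}
Assume (H1), (H2) or (H3). Then \eqref{eq:S} has exactly one solution $u_\la$ if $0<\la<\la^*$, and no solution if $\la\ge\la^*$. The solution is nondegenerate: with $u=u_\la$ and $m=\int_\Om f(u)$, the linearized operator
\begin{equation}\label{eq:L}
\mathcal L\varphi=-\De\varphi-\frac{\la}{m^p}f'(u)\varphi+\frac{p\la}{m^{p+1}}f(u)\int_\Om f'(u)\varphi
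\end{equation}
has trivial kernel in $H^1_0(\Om)$. Moreover, $u_\la$ is increasing and of class $C^1$ in $\la$, and $u_\la\to\infty$ locally uniformly as $\la\uparrow\la^*$.
\end{theorem}

The range of $p$ is optimal. If $p>2$ and $I<\infty$, there are at least two solutions for small $\la$, as \eqref{eq:Lambda} and Proposition \ref{prop:asym} below show.

Here is the idea of the proof. As in \cite{L1,BL}, the nonlocal factor in \eqref{eq:S} is treated as an unknown constant $\mu$. This leads to the local problem $-\De w=\mu f(w)$ and to one scalar equation for $\mu$. We show that the flux $J(\mu)$ of $w$ through the boundary satisfies
\begin{equation}\label{eq:key}
2\mu J'(\mu)>J(\mu)\qquad\text{for all }\mu>0.
\end{equation}
Both uniqueness and nondegeneracy follow from this inequality.

Changing $\mu$ amounts to dilating the domain. A dilation about a fixed center does not give \eqref{eq:key}, because it moves the boundary. In a convex domain we instead estimate the flux at each boundary point by the dilation centered at that same point. For the exponential nonlinearity we use a different argument, which expresses $2\mu J'-J$ as the integral of a nonnegative function.

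\subsection{Convergence and thermal runaway}

Let $C_0(\Om)$ be the space of continuous functions on $\overline\Om$ that vanish on $\pa\Om$. As an application of Theorem \ref{thm:1} and \eqref{eq:key}, we show that the whole one-dimensional picture persists.

\begin{theorem}\label{thm:2}
Assume (H1), (H2) or (H3). Let $0\le u_0\in C_0(\Om)$, and let $u$ be the solution of \eqref{eq:P}, with maximal existence time $T$.
\begin{enumerate}
\item If $\la<\la^*$, then $T=\infty$ and $u(\cdot,t)\to u_\la$ uniformly, at an exponential rate.
\item If $\la=\la^*<\infty$, then $T=\infty$ and $u(\cdot,t)\to\infty$ locally uniformly as $t\to\infty$.
\item If $\la>\la^*$, then
\[
T\le\frac{I\,|\Om|^2}{\big(\sqrt\la-\sqrt{\la^*}\big)^2},
\]
and $u(\cdot,t)\to\infty$ locally uniformly as $t\uparrow T$.
\end{enumerate}
\end{theorem}

Divergence and blow-up were proved under various hypotheses in \cite{AC,BL,KLT,KN,LLL}. Parts (2) and (3) need no decay or convexity condition on $f$ other than $I<\infty$.

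\subsection{Nonuniqueness in perforated domains}

Our last result shows that some hypothesis on the domain is necessary. In particular, simple connectivity cannot be dropped from (H3).

\begin{theorem}\label{thm:3}
Let $p=2$ and $I<\infty$. Let $\Om_0$ be a smooth bounded domain, $\la>2I|\pa\Om_0|^2$ and $n\ge1$. Then one can remove finitely many disjoint closed balls from $\Om_0$ so that \eqref{eq:S} has at least $2n$ solutions in the resulting domain.
\end{theorem}

We do not know whether Theorem \ref{thm:1} holds for general $f$ in the domains of (H2) and (H3).

\subsection{Organization of the paper and notations}

Theorem \ref{thm:1} is proved in Section \ref{sec:2}. Section \ref{sec:3} collects the facts about \eqref{eq:P} that are needed in Section \ref{sec:4} for Theorem \ref{thm:2}. Section \ref{sec:5} contains the proof of Theorem \ref{thm:3}. The boundary layer estimates are postponed to Appendix \ref{sec:A}.

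Every domain below is bounded, and either convex or smooth. We denote the outer unit normal by $\nu$ and the distance to $\pa\Om$ by $d$. The torsion function $\tau\in H^1_0(\Om)$ is the solution of $-\De\tau=1$. We write $F(s)=\int_0^sf$ and, when $I<\infty$, $G(s)=\int_s^\infty f$. The letters $c,C$ stand for positive constants that may change from line to line.

\section{Proof of Theorem \ref{thm:1}}\label{sec:2}

\subsection{The local problem}

For $\mu\ge0$ consider
\begin{equation}\label{eq:w}
-\De w=\mu f(w)\quad\text{in }\Om,\qquad w=0\quad\text{on }\pa\Om .
\end{equation}
We extend $f$ to a positive nonincreasing $C^1$ function on $\R$. Since $f$ is nonincreasing, the comparison principle holds for \eqref{eq:w}. The functions $0$ and $\mu f(0)\tau$ are a subsolution and a supersolution, so there is a unique solution $w_\mu\in H^1_0(\Om)\cap C_0(\Om)$. Set
\[
A_\mu=-\De-\mu f'(w_\mu).
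\]
The zeroth order coefficient of $A_\mu$ is bounded and nonnegative.

\begin{lemma}\label{lem:w}
(1) The map $\mu\mapsto w_\mu$ is of class $C^1$ from $[0,\infty)$ to $C_0(\Om)$. Its derivative $z_\mu\in H^1_0(\Om)$ satisfies
\[
A_\mu z_\mu=f(w_\mu),\qquad 0<z_\mu\le f(0)\tau .
\]

(2) For each $a>0$ we have $w_\mu\ge a\tau$ for all large $\mu$.

(3) If $0\le v\in H^1_0(\Om)$ and $\De v\in L^2(\Om)$, then $\int_\Om\De v\le0$.
\end{lemma}

\begin{proof}
For (1), apply the implicit function theorem to $w=\mu(-\De)^{-1}f(w)$ in $C_0(\Om)$, and then the maximum principle for $A_\mu$. For (2), note that $a\tau$ is a subsolution once $\mu f(a\|\tau\|_\infty)\ge a$. For (3), replacing $v$ by $v+\delta\tau$ with $\delta\downarrow0$, we may assume $v>0$. Then $\int_\Om\min(v/\ep,1)\De v\le0$, and we let $\ep\to0$.
\end{proof}

Define
\[
m(\mu)=\int_\Om f(w_\mu),\qquad J(\mu)=\mu\, m(\mu),
\]
and
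\begin{equation}\label{eq:Lambda}
\La(\mu)=\mu\, m(\mu)^p=\mu^{1-p/2}\left(\frac{J(\mu)}{\sqrt\mu}\right)^p .
\end{equation}
These functions are of class $C^1$ on $[0,\infty)$, and $m'=\int_\Om f'(w_\mu)z_\mu\le0$. The solutions of \eqref{eq:S} are precisely the functions $w_\mu$ with $\La(\mu)=\la$, and different roots give different solutions.

If $I<\infty$, let $W$ be the solution on $[0,\infty)$ of
\begin{equation}\label{eq:W}
W'=\sqrt{2G(W)},\qquad W(0)=0 .
\end{equation}
Then $W''=-f(W)$ and $W'(0)=\sqrt{2I}$. The function $W$ is increasing and concave, $W(s)\to\infty$, and $W'(s)\to0$ as $s\to\infty$. The limit in the next proposition is the known boundary layer law, see \cite{BL,LLL}. Appendix \ref{sec:A} gives a proof in the generality that we need.

\begin{proposition}\label{prop:asym}
We have $J(\mu)/\sqrt\mu\to\sqrt{2I}\,|\pa\Om|$ as $\mu\to\infty$. If $I<\infty$, there is a constant $C$ such that for all $\mu>0$
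\begin{equation}\label{eq:asym}
\|w_\mu\|_\infty\le C\,W(\sqrt\mu),\qquad J(\mu)\ge\sqrt{2I\mu}\,|\pa\Om|-C\,W(\sqrt\mu).
\end{equation}
\end{proposition}

\subsection{The flux inequality}

\begin{proposition}\label{prop:convex}
Under (H1), inequality \eqref{eq:key} holds.
\end{proposition}

\begin{proof}
Fix $0<a<b$ and let $\mu\in[a,b]$. We omit the subscript $\mu$. In Steps 1 and 2 we assume that $\Om$ is also smooth. Then $w\in W^{3,r}(\Om)$ and $z\in W^{2,r}(\Om)$ for all $r<\infty$.

\textbf{Step 1.} For $y\in\pa\Om$ define
\[
\psi_y(x)=2\mu z(x)-(x-y)\cdot\na w(x).
\]
Differentiation of \eqref{eq:w} gives $A\big((x-y)\cdot\na w\big)=2\mu f(w)$. Hence $A\psi_y=0$. On $\pa\Om$ we have $\na w=-|\na w|\nu$, so by convexity
\[
\psi_y(x)=|\na w(x)|\,(x-y)\cdot\nu(x)\ge0\qquad\text{for }x\in\pa\Om .
\]
Thus $\psi_y\ge0$ in $\Om$. At the point $x=y$ we have
\[
\psi_y(y)=0,\qquad \na\psi_y(y)=2\mu\na z(y)-\na w(y).
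\]
By the divergence theorem, $J=-\int_{\pa\Om}\pa_\nu w$ and $J'=\int_\Om\big(f(w)+\mu f'(w)z\big)=-\int_{\pa\Om}\pa_\nu z$. Therefore
\begin{equation}\label{eq:id}
2\mu J'-J=\int_{\pa\Om}(-\pa_\nu\psi_y)(y)\,dS(y),
\end{equation}
and the integrand is nonnegative.

\textbf{Step 2.} We bound \eqref{eq:id} from below. In this step the constants depend only on $N,f,a,b$, an upper bound $D$ for the diameter of $\Om$, and a lower bound for its inradius.

Comparison with slabs and with an inscribed ball gives $\tau\le Dd$ and $\max\tau\ge c$. It follows that $w\le C\tau\le C$, hence $f(w)\ge c$, hence $w\ge c\tau$. So a maximum point $x_0$ of $w$ satisfies $d(x_0)>4r$ for a constant $r>0$. There is also a constant $\beta>0$ with $-\mu f'(w)\le\beta^2$. Let $B=B_r(x_0)$, and let $\phi$ solve
\[
-\De\phi+\beta^2\phi=\mathbf 1_B\quad\text{in }\Om,\qquad\phi=0\quad\text{on }\pa\Om .
\]
Then $0\le\phi\le\tau\le C$ and $A\phi\le\mathbf 1_B$. Comparison with the Dirichlet problem in $B$ gives $\phi(x_0)\ge c$. Since $Az=f(w)\ge c$, we get $z\ge c\phi$. As $\na w(x_0)=0$,
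\[
\psi_y(x_0)=2\mu z(x_0)\ge c .
\]
By Harnack's inequality, $\psi_y\ge c$ on $\overline B$, uniformly in $y$. The maximum principle in $\Om\setminus\overline B$ then yields $\psi_y\ge c\phi$ there. Both sides vanish at $y$, so $-\pa_\nu\psi_y(y)\ge-c\,\pa_\nu\phi(y)$.

The function $e(x)=\exp\big(\beta(x_1-\max_{\overline\Om}x_1)\big)$ satisfies $\De e=\beta^2e$ and $c\le e\le1$ on $\overline\Om$. Green's formula gives
\[
-\int_{\pa\Om}\pa_\nu\phi\ge-\int_{\pa\Om}e\,\pa_\nu\phi=\int_Be\ge c .
\]
By \eqref{eq:id} we obtain $2\mu J'-J\ge c$ on $[a,b]$. Since $(J/\sqrt\mu)'=(2\mu J'-J)/(2\mu^{3/2})$, this implies
\begin{equation}\label{eq:incr}
\frac{J(\mu_2)}{\sqrt{\mu_2}}-\frac{J(\mu_1)}{\sqrt{\mu_1}}\ge c\,(\mu_2-\mu_1)\qquad\text{for }a\le\mu_1<\mu_2\le b .
\end{equation}

\textbf{Step 3.} Let $\Om$ be any bounded convex domain. Exhaust it by smooth convex domains $\Om_j\Subset\Om$, and let $w^j$ be the corresponding solutions. Since $w^j$ plus a nonnegative constant is a supersolution,
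\begin{equation}\label{eq:approx}
0\le w-w^j\le\max_{\pa\Om_j}w\to0\qquad\text{in }\Om_j .
\end{equation}
Hence the fluxes converge for each $\mu$. The constant in \eqref{eq:incr} can be taken independent of $j$, so \eqref{eq:incr} holds for $\Om$. As $J$ is of class $C^1$, \eqref{eq:key} follows.
\end{proof}

For the exponential nonlinearity we need two classical facts.

\begin{itemize}
\item[(a)] (Payne and Stakgold; see \cite[Chapter 5]{Sp}.) Let $g$ be smooth, and let $w>0$ solve $-\De w=g(w)$ with zero boundary values in a smooth bounded domain whose boundary has nonnegative mean curvature. Then $|\na w|^2+2\int_0^wg$ attains its maximum at a critical point of $w$.
\item[(b)] (Liouville \cite{Li}.) If $\De U=2e^U$ in a simply connected planar domain, then $e^U=|\Phi'|^2/(\operatorname{Im}\Phi)^2$ for a holomorphic function $\Phi$ with $\operatorname{Im}\Phi>0$.
\end{itemize}

\begin{proposition}\label{prop:exp}
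Under (H2) or (H3), inequality \eqref{eq:key} holds.
\end{proposition}

\begin{proof}
Fix $\mu>0$ and put $V=\mu e^{-w}$. We first find a smooth vector field $X$ in $\Om$ with
\begin{equation}\label{eq:X}
-\operatorname{div}X=V,\qquad|X|^2\le2V .
\end{equation}
Under (H2), fact (a) gives $|\na w|^2+2\mu(1-e^{-w})\le2\mu$, so we may take $X=\na w$. Under (H3), the function $U=\log(V/2)$ solves $\De U=2e^U$. With $\Phi$ from (b), take $X=2\na\log\operatorname{Im}\Phi$. Then $-\operatorname{div}X=2e^U=V$ and $|X|^2=4e^U=2V$.

The function $Z=\mu z$ satisfies $-\De Z=V(1-Z)$ and vanishes on $\pa\Om$. By the strong maximum principle, $0<Z<1$ in $\Om$. Moreover,
\[
J=\int_\Om V,\qquad\mu J'=\int_\Om V(1-Z).
\]
Test the equation for $Z$ with $Z$, and the equation in \eqref{eq:X} with $Z-Z^2/2$. This gives
\[
\int_\Om|\na Z|^2=\int_\Om V(Z-Z^2),\qquad\int_\Om(1-Z)X\cdot\na Z=\int_\Om V\Big(Z-\frac{Z^2}2\Big).
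\]
Expanding the square and using these two identities, we find
\[
\int_\Om\left(2\Big|\na Z-\frac{1-Z}2X\Big|^2+\frac{(1-Z)^2}2\big(2V-|X|^2\big)\right)=\int_\Om V(1-2Z)=2\mu J'-J .
\]
The integrand on the left is continuous and nonnegative. At a maximum point of $Z$ it equals $V(1-Z)^2>0$. Hence the integral is positive.
\end{proof}

\subsection{Uniqueness}

Inequality \eqref{eq:key} says that $m+2\mu m'>0$, and this is also true at $\mu=0$. Since $m'\le0$ and $p\le2$,
\begin{equation}\label{eq:mono}
\La'=m^{p-1}(m+p\mu m')\ge m^{p-1}(m+2\mu m')>0\qquad\text{on }[0,\infty).
\end{equation}
We have $\La(0)=0$, and $\La(\mu)\to\la^*$ as $\mu\to\infty$ by \eqref{eq:Lambda} and Proposition \ref{prop:asym}. So $\La$ is a $C^1$ diffeomorphism of $[0,\infty)$ onto $[0,\la^*)$. There is therefore no solution for $\la\ge\la^*$, and for $\la<\la^*$ the only solution is $u_\la=w_{\La^{-1}(\la)}$. The assertions on the dependence on $\la$ follow from Lemma \ref{lem:w}.

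\subsection{Nondegeneracy}

The operator \eqref{eq:L} is a rank one perturbation of $A_\mu$, where $\mu=\La^{-1}(\la)$. Its kernel is governed by one scalar equation, as for the Kirchhoff equation in \cite{LLPWX}. Let $\mathcal L\varphi=0$ and put $\sigma=\int_\Om f'(w_\mu)\varphi$. Then $A_\mu\varphi=-(p\mu\sigma/m)f(w_\mu)$, so
\[
\varphi=-\frac{p\mu\sigma}{m}\,z_\mu .
\]
Multiplying by $f'(w_\mu)$ and integrating, we get $\sigma\,(m+p\mu m')=0$. By \eqref{eq:mono}, $\sigma=0$, and hence $\varphi=0$. Theorem \ref{thm:1} is proved. \qed

\section{Some preliminaries}\label{sec:3}

Write $k[v]=\la\big(\int_\Om f(v)\big)^{-p}$. The map $v\mapsto k[v]f(v)$ is Lipschitz from bounded subsets of $C_0(\Om)$ to $L^\infty(\Om)$. By Duhamel's formula and the contraction principle, \eqref{eq:P} has a unique maximal solution $u\in C([0,T);C_0(\Om))$. It is nonnegative, and it is unbounded if $T<\infty$.

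By the $L^2$ theory of the heat equation, $u_t$ and $\De u$ belong to $L^2_{\rm loc}((0,T);L^2(\Om))$, the function $t\mapsto\int_\Om|\na u|^2$ is locally absolutely continuous, and its derivative is $-2\int_\Om u_t\De u$. If $u_0=0$, all this holds up to $t=0$. Subsolutions and supersolutions below are continuous on the closed cylinder and have the same interior regularity in time.

Although \eqref{eq:P} is nonlocal, it preserves order. This observation is due to Lacey \cite{L1,L2}.

\begin{lemma}\label{lem:comp}
Let $\underline u$ be a subsolution and $\overline u$ a supersolution of $v_t-\De v=k[v]f(v)$ on a compact time interval. If $\underline u\le\overline u$ on the parabolic boundary, then $\underline u\le\overline u$ everywhere. The same is true for $v_t-\De v=k(t)f(v)$ with a given continuous function $k\ge0$.
\end{lemma}

\begin{proof}
Let $v=\underline u-\overline u$. Where $v>0$ we have $f(\underline u)\le f(\overline u)$, and so
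\[
v_t-\De v\le\big(k[\underline u]-k[\overline u]\big)f(\overline u)\le C\int_\Om v_+ .
\]
Testing with $v_+$ gives $\frac{d}{dt}\int_\Om v_+^2\le C\int_\Om v_+^2$, whence $v_+=0$. For a given function $k$ the same argument applies with $C=0$.
\end{proof}

\begin{lemma}\label{lem:start}
For each $t\in(0,T)$ we have $u(\cdot,t)\le w_\mu$ for all large $\mu$.
\end{lemma}

\begin{proof}
The function $e^{s\De}1$ is nonincreasing in $s$, and its integral over $s>0$ is $\tau$. Hence $e^{t\De}1\le\tau/t$. Duhamel's formula gives $u(\cdot,t)\le C_t\,\tau$, and Lemma \ref{lem:w}(2) applies.
\end{proof}

\section{Proof of Theorem \ref{thm:2}}\label{sec:4}

\subsection{The case $\la<\la^*$}

Following \cite{L2}, we use barriers of the form $w_{\mu(t)}$. Given $\mu_0>0$, choose $\kappa>0$ so small that $\kappa z_\mu\le f(w_\mu)/m(\mu)^p$ for $0\le\mu\le\mu_0$. Suppose that $\mu(t)\in[0,\mu_0]$ solves
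\begin{equation}\label{eq:ode}
\mu'=\kappa\big(\la-\La(\mu)\big).
\end{equation}
Then $v=w_{\mu(t)}$ satisfies
\[
v_t-\De v-k[v]f(v)=\big(\La(\mu)-\la\big)\left(\frac{f(w_\mu)}{m(\mu)^p}-\kappa z_\mu\right).
\]
So $v$ is a subsolution when $\La(\mu)\le\la$, and a supersolution when $\La(\mu)\ge\la$.

Let $\mu_\la=\La^{-1}(\la)$ and fix $t_0\in(0,T)$. By Lemma \ref{lem:start}, $w_0=0\le u(\cdot,t_0)\le w_{\mu_0}$ for some $\mu_0>\mu_\la$. By \eqref{eq:mono}, the solutions $\mu_-$ and $\mu_+$ of \eqref{eq:ode} with $\mu_-(t_0)=0$ and $\mu_+(t_0)=\mu_0$ converge to $\mu_\la$ monotonically and exponentially. Lemma \ref{lem:comp} gives $w_{\mu_-(t)}\le u(\cdot,t)\le w_{\mu_+(t)}$. Together with Lemma \ref{lem:w}(1), this proves (1).

\subsection{The case $\la=\la^*$}

Now $p=2$ and $I<\infty$. We begin by showing that $T=\infty$. Define
\[
H(s)=s+\frac{G(s)}{f(s)} .
\]
Then $H'=-Gf'/f^2\ge0$. We also have
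\begin{equation}\label{eq:osgood}
\int_1^\infty\frac{ds}{H(s)}=\infty .
\end{equation}
Indeed, if $G(s)/f(s)\ge s$ for all large $s$, then $1/H\ge-\frac12(\log G)'$ there, and $G\to0$. Otherwise $H(s_j)\le2s_j$ along a sequence $s_j\to\infty$, and each interval $(s_j/2,s_j)$ contributes at least $1/4$.

By Lemma \ref{lem:start} and a shift in time, we may assume $u_0\le w_{K_0}$ for some $K_0>0$. Put
\[
k(t)=k[u(\cdot,t)],\qquad K(t)=\max\Big\{K_0,\ \max_{[0,t]}k\Big\},
\]
and let $M$ solve $M'=Kf(M)$ on $[0,T)$ with $M(0)=1+\|u_0\|_\infty$. The second part of Lemma \ref{lem:comp} gives
\begin{equation}\label{eq:two}
u(\cdot,t)\le M(t),\qquad u(\cdot,t)\le w_{K(t)} .
\end{equation}
For the latter, fix $t$ and use $w_{K(t)}$ as a stationary supersolution on $[0,t]$. We claim that
\begin{equation}\label{eq:claim}
Kf(M)\le C\,H(M)\qquad\text{on }[0,T).
\end{equation}

This is clear if $K(t)=K_0$, since $H(M)\ge1$. Otherwise $K(t)=K(t')=k(t')$ for some $t'\le t$. As $M$ and $H$ are nondecreasing and $f$ is nonincreasing, it suffices to prove \eqref{eq:claim} at times when $K=k$.

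Fix $\chi\in C_c^\infty(\Om)$ with $0\le\chi\le1$ and $\chi\not\equiv0$. By \eqref{eq:two},
\[
f(u)\ge(1-\chi)f(w_K)+\chi f(M).
\]
When $K=k$ we have $K\int_\Om f(u)=\sqrt{\la^*K}=\sqrt{2IK}\,|\pa\Om|$. Using the equation for $w_K$, we obtain
\[
\sqrt{2IK}\,|\pa\Om|\ge J(K)+\int_\Om w_K\De\chi+Kf(M)\int_\Om\chi .
\]
With \eqref{eq:asym} this gives $Kf(M)\le C\,W(\sqrt K)$. The concave function $W$ lies below its tangent at the point where $W=M$, so $W(s)\le M+s\sqrt{2G(M)}$ by \eqref{eq:W}. Therefore
\[
Kf(M)\le CM+C\sqrt{Kf(M)}\,\sqrt{G(M)/f(M)},
\]
and \eqref{eq:claim} follows from Young's inequality.

Thus $M'\le CH(M)$. By \eqref{eq:osgood}, $M$ is bounded on bounded time intervals, and so $T=\infty$.

Finally, let $\mu_0>0$ be arbitrary. Since $\La<\la^*$ on $[0,\mu_0]$, the solution of \eqref{eq:ode} starting from $0$ reaches $\mu_0$ in finite time. From then on $w_{\mu_0}$ serves as a stationary subsolution. Hence $u(\cdot,t)\ge w_{\mu_0}$ for all large $t$, and Lemma \ref{lem:w}(2) proves (2).

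\subsection{The case $\la>\la^*$}

Again $p=2$ and $I<\infty$. Put $\delta=\sqrt\la-\sqrt{\la^*}$. By \eqref{eq:key} and Proposition \ref{prop:asym},
\begin{equation}\label{eq:Jbound}
J(\mu)\le\sqrt{\la^*\mu}\qquad\text{for all }\mu>0 .
\end{equation}
By Lemma \ref{lem:comp}, it is enough to bound the existence time of the solution $v$ with zero initial data. The same lemma gives $v(\cdot,t+h)\ge v(\cdot,t)$ for $h>0$. So $v_t\ge0$, and $k(t)=k[v(\cdot,t)]$ is nondecreasing.

For almost every $t$ we have $-\De v\le kf(v)$, hence $v(\cdot,t)\le w_{k(t)}$. Lemma \ref{lem:w}(3), applied to the difference, gives $\int_\Om\De v\ge-J(k)$. Since $k\int_\Om f(v)=\sqrt{\la k}$, it follows from \eqref{eq:Jbound} that
\[
\int_\Om v_t\ge\sqrt{\la k}-J(k)\ge\delta\sqrt k,\qquad\text{and so}\qquad\int_\Om v_t^2\ge\frac{\delta^2k}{|\Om|}.
\]
Multiply the equation by $v_t/k$ and put $E=\frac12\int_\Om|\na v|^2$. Then
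\[
\frac{d}{dt}\int_\Om F(v)=\frac1k\int_\Om v_t^2+\frac{E'}k\ge\frac{\delta^2}{|\Om|}+\frac{E'}k .
\]
Because $E\ge0$, $E(0)=0$ and $1/k$ is nonincreasing, integration by parts shows that $\int_0^tE'/k\ge0$. Consequently
\[
\frac{\delta^2t}{|\Om|}\le\int_\Om F(v(\cdot,t))\le I|\Om|
\]
as long as $v$ exists. This is the stated bound on $T$.

We return to a general solution $u$, with $k(t)=k[u(\cdot,t)]$. It is unbounded and satisfies $u\le\|u_0\|_\infty+f(0)\int_0^tk$. Hence $\int_0^Tk=\infty$. Let $\la_1$ and $\phi_1>0$ be the first Dirichlet eigenvalue and eigenfunction of $\Om$, with $\max\phi_1=1$. Let $a$ solve
\[
a'+\la_1a=kf(a),\qquad a(0)=0 .
\]
Since $kf(a)\phi_1\le kf(a\phi_1)$, Lemma \ref{lem:comp} gives $u\ge a\phi_1$. The function $e^{\la_1t}a(t)=\int_0^te^{\la_1s}kf(a)\,ds$ is increasing. If it were bounded, then $f(a)\ge c$ and $\int_0^Tk<\infty$, which is false. So $a(t)\to\infty$ as $t\uparrow T$. This proves (3). \qed

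\section{Proof of Theorem \ref{thm:3}}\label{sec:5}

In this section we indicate the domain by writing $w^D_\mu$ and $\La_D$. We construct smooth domains $D_0=\Om_0\supset D_1\supset\dots\supset D_n$, each obtained from the previous one by removing finitely many disjoint closed balls, and numbers $0=b_0<a_1<b_1<\dots<a_n<b_n$, such that
\begin{equation}\label{eq:ind}
2I|\pa D_j|^2<\la,\qquad\La_{D_j}(a_i)>\la>\La_{D_j}(b_i)\quad\text{for }1\le i\le j .
\end{equation}
Since $\La_{D_n}(0)=0$, the equation $\La_{D_n}=\la$ then has at least $2n$ roots. Suppose that $D=D_j$ has been constructed.

\textbf{Step 1: small holes preserve the earlier inequalities.} Fix $x_0\in D$ and let $B_\rho=B_\rho(x_0)\Subset D$. Let $D'$ be any smooth domain with $D\setminus\overline B_\rho\subset D'\subset D$. The function $w^D_\mu-w^{D'}_\mu$ is nonnegative and subharmonic in $D'$. Hence
\[
0\le w^D_\mu-w^{D'}_\mu\le\|w_\mu^D\|_\infty\,h_\rho\qquad\text{in }D\setminus\overline B_\rho,
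\]
where $h_\rho$ is harmonic, equal to $1$ on $\pa B_\rho$ and to $0$ on $\pa D$. As $N\ge2$, $h_\rho\to0$ pointwise when $\rho\to0$. So for each $\mu$ we have $\La_{D'}(\mu)\to\La_D(\mu)$, uniformly in the choice of $D'$. We fix $\rho$ so small that the inequalities in \eqref{eq:ind} at $a_i$ and $b_i$, $i\le j$, hold for every such $D'$.

\textbf{Step 2: creating a new oscillation.} Fix a cube $Q\subset B_\rho$, and choose $a=a_{j+1}>b_j$ with
\begin{equation}\label{eq:a}
a\,\big(f(1)|Q|/2\big)^2>\la .
\end{equation}
Divide $Q$ into cubes of side $\ep$. Obtain $D'$ from $D$ by removing from each of them the concentric closed ball of radius $r=\eta\,\ep^{N/(N-1)}$. The total area of the new spheres is $|Q|\,|S^{N-1}|\,\eta^{N-1}$, so we can fix $\eta>0$ such that $2I|\pa D'|^2<\la$ for all small $\ep$. The total volume of the balls tends to $0$ with $\ep$.

Extend $w=w^{D'}_a$ by zero. Then $\int|\na w|^2\le af(0)\int_Dw^D_a$, a bound independent of $\ep$. In each small cube, integrate along the rays from the center and use the Cauchy--Schwarz inequality. Summing over the cubes gives
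\[
\int_Qw^2\le C\ep^N\left(\int_r^{\sqrt N\ep}s^{1-N}\,ds\right)\int_Q|\na w|^2 .
\]
The coefficient is $O(\ep^2|\log\ep|)$ if $N=2$, and $O(\ep^{N/(N-1)})$ if $N\ge3$. So for small $\ep$ we have $w\le1$ on a subset of $Q\cap D'$ of measure at least $|Q|/2$. By \eqref{eq:a}, $\La_{D'}(a)>\la$.

Fix such an $\ep$ and set $D_{j+1}=D'$. By Proposition \ref{prop:asym}, $\La_{D'}(\mu)\to2I|\pa D'|^2<\la$ as $\mu\to\infty$. Hence $\La_{D'}(b_{j+1})<\la$ for some $b_{j+1}>a$. This gives \eqref{eq:ind} for $j+1$. \qed

\appendix

\section{Proof of Proposition \ref{prop:asym}}\label{sec:A}

We write $w=w_\mu$, and assume $I<\infty$ until the last paragraph. Let $\ell$ be an affine function with $|\na\ell|=1$ and $\ell\ge0$ on $\Om$. Then $W(\sqrt\mu\,\ell)$ solves the equation in \eqref{eq:w}, so
\begin{equation}\label{eq:half}
w\le W(\sqrt\mu\,\ell).
\end{equation}
By concavity, $W(\theta s)\le\max(1,\theta)W(s)$ for $\theta>0$. The first estimate in \eqref{eq:asym} follows.

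\textbf{Convex domains.} Using supporting hyperplanes in \eqref{eq:half}, we get $w\le W(\sqrt\mu\,d)$. If $\Om$ is smooth, then $|\na w|\le\sqrt{2I\mu}$ on $\pa\Om$, and so $J\le\sqrt{2I\mu}\,|\pa\Om|$. By \eqref{eq:approx} and the monotonicity of perimeter on convex sets, this bound holds for every convex $\Om$.

Let $R$ be the inradius and $L=R\sqrt\mu$. For $0<r<R$ the convex set $\{d>r\}$ contains a copy of $\Om$ scaled by $1-r/R$. Its perimeter is therefore at least
\[
(1-r/R)^{N-1}|\pa\Om|\ge\big(1-(N-1)r/R\big)|\pa\Om| .
\]
Since $f(w)\ge f(W(\sqrt\mu\,d))=-W''(\sqrt\mu\,d)$, the coarea formula gives
\begin{align*}
\frac{J(\mu)}{\sqrt\mu\,|\pa\Om|}&\ge-\int_0^LW''(s)\Big(1-\frac{(N-1)s}L\Big)ds\\
&=\sqrt{2I}+(N-2)W'(L)-(N-1)\frac{W(L)}L .
\end{align*}
Hence
\begin{equation}\label{eq:low}
\frac{J(\mu)}{|\pa\Om|}\ge\sqrt{2I\mu}-\frac{N-1}R\,W(R\sqrt\mu).
\end{equation}
This is the second estimate in \eqref{eq:asym}. As $W(s)=o(s)$, the limit follows as well.

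\textbf{Smooth domains.} Choose $R>0$ such that every $y\in\pa\Om$ lies on the boundary of a ball $B\subset\Om$ of radius $R$. The solution in $B$ is radial and lies below $w$. So $|\na w(y)|$ is at least the right-hand side of \eqref{eq:low}. Integration over $\pa\Om$ gives \eqref{eq:low} for $\Om$.

For the upper bound, let $Y$ be a smooth vector field on $\overline\Om$ equal to $\nu$ on $\pa\Om$. Multiplying \eqref{eq:w} by $Y\cdot\na w$, we obtain the Pohozaev identity
\[
\frac12\int_{\pa\Om}|\na w|^2=\mu\int_\Om F(w)\operatorname{div}Y+\int_\Om\Big(DY\,\na w\cdot\na w-\frac12|\na w|^2\operatorname{div}Y\Big).
\]
By Lemma \ref{lem:w}(2), $w\to\infty$ pointwise as $\mu\to\infty$. The function $sf(s)$ is bounded and tends to $0$, since $f$ is monotone and integrable. Dominated convergence yields
\[
\int_\Om|\na w|^2=\mu\int_\Om wf(w)=o(\mu),\qquad\int_\Om F(w)\operatorname{div}Y\to I|\pa\Om| .
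\]
Therefore $J^2\le|\pa\Om|\int_{\pa\Om}|\na w|^2=\big(2I|\pa\Om|^2+o(1)\big)\mu$, which proves the limit.

\textbf{The case $I=\infty$.} Let $w^\ep$ and $J^\ep$ correspond to $f_\ep(s)=e^{-\ep s}f(s)$. Then $w^\ep\le w$, so $J\ge J^\ep$ by Lemma \ref{lem:w}(3). Thus
\[
\liminf_{\mu\to\infty}\frac{J(\mu)}{\sqrt\mu}\ge\Big(2\int_0^\infty f_\ep\Big)^{1/2}|\pa\Om| ,
\]
and the right-hand side tends to $\infty$ as $\ep\to0$. \qed

\end{document}
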